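\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Lower bounds for triangulations of simplotopes without a recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seacrest and Su bounded from below the size of covers and triangulations of
\emph{simplotopes}, or products of simplices, by a linear program whose
coefficients come from a recurrence in six parameters. We give a short proof
that needs no recurrence. If exterior facets are peeled from a simplex for as
long as possible, the single face that remains controls everything the simplex
contributes to the bound. The resulting inequality is at least as strong as the
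linear program for every simplotope. For products of segments and triangles it
gives one formula in each dimension, and we obtain all the tabulated bounds by
arithmetic that can be done by hand. We also recover the minimal sizes for a
product of two simplices and for the product of a triangle and a square.
\end{abstract}

\maketitle

\section{Introduction}

How few simplices are needed to triangulate a polytope $P$? Let $T(P)$ be the
least size of a face-to-face triangulation of $P$, in which extra vertices are
allowed. Let $C(P)$ be the least size of a \emph{cover}, that is, a family of
full-dimensional simplices on the vertices of $P$ whose union is $P$. Bliss and
Su \cite{BS} showed that $C(P)\le T(P)$, so a lower bound for covers applies to
every triangulation.

Most work on this question concerns cubes. Sallee \cite{Sal} introduced a linear
program which expresses that the faces of the cube must be covered as well as
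its interior. Hughes \cite{Hug} strengthened this approach for dissections, and
Bliss and Su \cite{BS} did so for covers. Asymptotic bounds were obtained from
weighted volumes by Smith \cite{Smi} and, for dissections without extra vertices,
by Glazyrin \cite{Gla}.

Seacrest and Su \cite{SS} carried the linear program over to products of
simplices. The hard part of their proof is to bound the number of exterior faces
of a simplex. They decompose each such face into a footprint and a shadow, prove
that both are exterior, and exclude parallel and tri-positioned faces. This leads
to a recurrence involving a maximum and a fourfold sum. The recurrence, the linear
program, and several maximal volumes are then evaluated by computer.

In this paper we replace that analysis by two observations about facets, Lemmas
\ref{facets} and \ref{core}, each proved in a few lines. They suffice because we
count chains of facets instead of faces. The volume inequality to which we apply
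them, Lemma \ref{descent}, is the one underlying \cite{Sal,BS,SS}. For cubes, the
binomial coefficients in our bound already appear in \cite{BS}, where they are
derived from the footprint--shadow recurrence.

\section{Summary of Results}

A \emph{simplotope} is a product $P=\Delta^{c_1}\times\cdots\times\Delta^{c_n}$ of
simplices, of dimension $d=c_1+\cdots+c_n$. Each face is a product
$\Delta^{a_1}\times\cdots\times\Delta^{a_n}$ with $0\le a_i\le c_i$, and we call
$(a_1,\dots,a_n)$ its \emph{shape}. We write $\Vol$ for normalized lattice volume,
and $V(K)$ for the largest value of $\Vol$ on a full-dimensional simplex whose
vertices are vertices of the face $K$. As in \cite{SS}, $\Pi(s,t)$ is the product
of $s$ segments and $t$ triangles.

Our form of the lower bound technique is the following.

\begin{theorem}\label{main}
Give each face $F$ of a simplotope $P$, including $P$ itself, a weight $y(F)\ge0$
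that depends only on its shape and is zero if $F$ is a simplex. If
\begin{equation}\label{star}
V(K)\sum_{F\supseteq K}y(F)\le 1\qquad\text{for every nonempty face }K,
\end{equation}
then
\[
T(P)\ \ge\ C(P)\ \ge\ \sum_F y(F)\Vol(F).
\]
\end{theorem}

Proposition \ref{dominates} shows that this is at least as strong as the linear
program of \cite{SS} in every dimension. We also prove each of the three
conclusions of that paper directly.

\begin{theorem}[Seacrest--Su]\label{ss}
\leavevmode
\begin{enumerate}
\item[(a)] For $P=\Delta^a\times\Delta^b$ we have $C(P)=T(P)=\binom{a+b}{a}$, and
every triangulation without extra vertices has this size.
\item[(b)] Every cover and every triangulation of $\Pi(s,t)$ has at least
$L(s,t)$ simplices, where $L(s,t)$ is given in Table \ref{bounds}.
\item[(c)] $C(\Pi(2,1))=T(\Pi(2,1))=10$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\scriptsize
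\begin{tabular}{|c|rrrrrrrr|}\hline
$s\backslash t$&0&1&2&3&4&5&6&7\\\hline
0&1&1&6&50&423&4240&50179&732543\\
1&1&3&20&163&1523&16467&232398&3267672\\
2&2&9&68&612&6048&74586&989216&\\
3&5&33&256&2499&28333&355024&5118845&\\
4&16&136&1054&10784&120878&1629902&&\\
5&60&532&4552&48713&576338&9090179&&\\
6&250&2203&19416&216057&3096452&&&\\
7&1117&8897&92047&1134649&16362555&&&\\
8&4680&44740&450047&6001487&&&&\\
9&21384&218063&2392586&36139265&&&&\\
10&95708&1144311&13708102&&&&&\\
11&516465&5853664&75322333&&&&&\\
12&2906455&33135045&&&&&&\\
13&16372399&197669956&&&&&&\\
14&91944719&&&&&&&\\
15&522902357&&&&&&&\\\hline
\end{tabular}
\medskip
\caption{The lower bounds $L(s,t)$ stated in \cite{SS}.}\label{bounds}
\end{table}

No result of \cite{SS} or \cite{BS} is assumed. The only numerical input is the
list of maximal determinants of $0/1$ matrices of order at most $15$, on which
\cite{SS} also draws.

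Section \ref{background} fixes notation and recalls why $C\le T$. Section
\ref{two} proves part (a), by essentially the known argument, and bounds a few
small volumes. Section \ref{tools} contains the proof of Theorem \ref{main}.
Parts (b) and (c) are proved in Sections \ref{segtri} and \ref{ten}, and the
comparison with the linear program is made in Section \ref{discussion}.

\section{Background}\label{background}

\subsection*{Coordinates and class}
The \emph{coordinates} of $P$ are the barycentric coordinates of its factors. At a
vertex, one coordinate in each factor is $1$ and the others are $0$. Every
coordinate $x$ that is not constant on a face $F$ defines a facet
$F\cap\{x=0\}$ of $F$, and all facets arise in this way. Thus a face of
codimension $r$ is obtained by setting $r$ coordinates to zero, and it lies in
exactly $\binom rj$ faces of codimension $j$.

Given a $k$-face $F$, discard its constant coordinates and one further coordinate
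from each nontrivial factor. The remaining \emph{reduced coordinates} realize $F$
as a $0/1$ polytope in $\mathbb R^k$, and $\Vol$ is $k!$ times Euclidean volume
there. Different choices are related by unimodular maps. A face of shape
$(a_1,\dots,a_n)$ has $\Vol(F)=k!/(a_1!\cdots a_n!)$.

From now on $\sigma$ denotes a $d$-simplex on the vertices of $P$. Its
\emph{class} $\Vol(\sigma)$ is the absolute determinant of the matrix with rows
$(1,v)$, where $v$ runs over the vertices of $\sigma$ in reduced coordinates.

\subsection*{Exterior faces}
We say that $\sigma$ \emph{spans} a face $F$ if $\dim(\sigma\cap F)=\dim F$. In the
language of \cite{SS}, $\sigma\cap F$ is then an exterior face of $\sigma$.
Suppose that $\sigma$ spans $F$, and let $G=F\cap\{x=0\}$ be a facet of $F$. Then
\begin{equation}\label{one}
\sigma\text{ spans }G\iff x=1\text{ at exactly one vertex of }\sigma\cap F.
\end{equation}
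In this case $\sigma\cap F$ is a pyramid of height one over $\sigma\cap G$, so
$\Vol(\sigma\cap G)=\Vol(\sigma\cap F)$.

A \emph{corner} is the simplex formed by a vertex of $P$ and its $d$ neighbors.

\subsection*{Covers and triangulations}
For completeness we include the argument of \cite{BS}.

\begin{lemma}[Bliss--Su]\label{CT}
$C(P)\le T(P)$.
\end{lemma}

\begin{proof}
Assume $d\ge1$. Send each vertex of a triangulation to a vertex of the smallest
face of $P$ containing it, and extend linearly on simplices to $f\colon P\to P$.
This map takes each face of $P$ into itself, so straight lines give a homotopy
within $\partial P$ from $f|_{\partial P}$ to the identity. If $f$ missed an
interior point, radial projection from that point would extend $f|_{\partial P}$
to a map $P\to\partial P$. This is impossible, since the identity of a sphere is
not null-homotopic. Hence $f$ is onto. The full-dimensional images of the
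simplices have a closed union of full measure, so they form a cover.
\end{proof}

\section{Products of Two Simplices}\label{two}

\begin{lemma}\label{expand}
Let $G=P\cap\{x=0\}$ be a facet. If $x=1$ at exactly $e$ vertices of $\sigma$, then
$\Vol(\sigma)\le e\,V(G)$. In particular, if $G$ is obtained by lowering a factor
$\Delta^c$ to $\Delta^{c-1}$, then
\[
V(P)\le\left\lfloor\frac{d+1}{c+1}\right\rfloor V(G).
\]
\end{lemma}

\begin{proof}
Use reduced coordinates that include $x$, and expand the determinant along the
column of $x$. Each of the $e$ minors is, up to sign, zero or the class of a
simplex in $G$. That simplex is obtained by deleting a vertex with $x=1$ and
projecting the others to $G$. For the last claim, the $c+1$ coordinates of the
factor have $d+1$ ones in total on the vertices of $\sigma$, so one of them has
$e\le(d+1)/(c+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}(a)]
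If $a\ge b$, then $\lfloor(a+b+1)/(a+1)\rfloor=1$. Lowering the larger factor
repeatedly gives $V(P)=1$. So a cover has at least $\Vol(P)=\binom{a+b}a$
simplices, and a triangulation without extra vertices has exactly this many.
Lemma \ref{CT} finishes the proof.
\end{proof}

The same lemma supplies the small volumes that were found by exhaustive search in
\cite{SS}. We abbreviate $V(\Pi(s,t))$ to $V(s,t)$.

\begin{corollary}\label{small}
$V(3,0)\le2$, $V(2,1)\le2$, $V(1,2)\le3$, and $V(0,3)\le4$.
\end{corollary}

\begin{proof}
Lemma \ref{expand} gives $V(3,0)\le2V(2,0)$, $V(2,1)\le V(3,0)$, and
$V(1,2)\le3V(0,2)$, while $V(2,0)=V(0,2)=1$.

Suppose $\sigma$ has class at least $5$ in $\Pi(0,3)$. No coordinate has $e=1$,
since $V(1,2)\le3$. So the three values of $e$ in each factor are $3,2,2$. Call the
six coordinates with $e=2$ \emph{light}, and expand along one of them, say $x$. If
the deleted vertex has a $1$ in another light coordinate, that coordinate has
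$e=1$ in the minor, which is therefore at most $V(2,1)\le2$ in absolute value. This
cannot happen for both minors. Hence $x$ is the only light coordinate equal to $1$
at some vertex. The six vertices so obtained account for only six of the twelve
ones in light coordinates. The seventh vertex has at most three, a contradiction.
\end{proof}

\section{Tools for Covering Simplotopes}\label{tools}

A \emph{chain} of length $j\ge0$ is a sequence of faces
$P=F_0\supset F_1\supset\cdots\supset F_j$, each a facet of the one before. The
simplex $\sigma$ \emph{follows} the chain if it spans every $F_i$. In that case
$\Vol(\sigma\cap F_j)=\Vol(\sigma)$, by the remark after \eqref{one}.

\begin{lemma}\label{descent}
In any cover, the classes of the simplices that follow a given chain add up to at
least $\Vol(F_j)$.
\end{lemma}

\begin{proof}
These simplices cover $F_j$, by induction on $j$. Indeed, the simplices that follow
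the chain as far as $F_{j-1}$ cover $F_j$, and those that meet $F_j$ in a set of
lower dimension can be discarded. Now compare volumes in $F_j$.
\end{proof}

It remains to bound the number of chains that one simplex can follow.

\begin{lemma}\label{facets}
Suppose $\sigma$ spans a face $F$ that is not a simplex. Of the $a+1$ facets of $F$
obtained by lowering a given factor $\Delta^a$, at most $a$ are spanned by $\sigma$.
If $P$ is not a simplex and $\sigma$ spans $d$ facets of $P$, then $\sigma$ is a
corner.
\end{lemma}

\begin{proof}
If all $a+1$ were spanned, then by \eqref{one} $\sigma\cap F$ would have just $a+1$
vertices, and $F$ would equal $\Delta^a$.

If $\sigma$ spans $d$ facets of $P$, then exactly $c_i$ of them belong to the $i$th
factor, so the coordinates defining them form a reduced system. They define $d$
different facets of $\sigma$, so each is $1$ at a different single vertex. The
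vertices of $\sigma$ are therefore the origin and the unit vectors.
\end{proof}

Extend a chain followed by $\sigma$ until it cannot be extended further, and call its
last face $K$ a \emph{core} of $\sigma$. Then $\sigma$ spans $K$ but no facet of $K$,
and $\Vol(\sigma)\le V(K)$. As with the $k$-core of a graph, the order of deletion
does not matter, provided that more than a point remains.

\begin{lemma}\label{core}
If a core $K$ of $\sigma$ is not a vertex, then every face in every chain followed by
$\sigma$ contains $K$.
\end{lemma}

\begin{proof}
Otherwise some step $F_i=F_{i-1}\cap\{x=0\}$ has $K\subseteq F_{i-1}$ and
$K\not\subseteq F_i$. Since $\sigma$ spans $K$, we have $x=1$ at some vertex of
$\sigma\cap K$. There is only one such vertex, by \eqref{one} applied in $F_{i-1}$.
As $\sigma\cap K$ has at least two vertices, $K\cap\{x=0\}$ is a facet of $K$, and by
\eqref{one} it is spanned by $\sigma$. This contradicts the choice of $K$.
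\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A face $F$ of codimension $j$ is the end of exactly $j!$ chains. Give each of them
the weight $y(F)/j!$, and let $w(\sigma)$ be the total weight of the chains followed
by $\sigma$. Summing Lemma \ref{descent} with these weights gives, for any cover,
\begin{equation}\label{load}
\sum_F y(F)\Vol(F)\le\sum_\sigma\Vol(\sigma)\,w(\sigma).
\end{equation}
Let $K$ be a core of $\sigma$. We claim that
\begin{equation}\label{claim}
w(\sigma)\le\sum_{F\supseteq K}y(F).
\end{equation}
The right side is the total weight of the chains whose faces all contain $K$. So if
$K$ is not a vertex, \eqref{claim} is Lemma \ref{core}.

If $K$ is a vertex, group the chains by the sequence of factors that they lower.
Chains in one group have the same weight, and if it is positive, none of their faces
is a simplex. At a step that lowers a factor $\Delta^a$, a chain followed by $\sigma$
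has at most $a$ continuations, by Lemma \ref{facets}. A chain containing the vertex
$K$ has exactly $a$. Thus \eqref{claim} holds group by group.

By \eqref{star}, \eqref{claim}, and $\Vol(\sigma)\le V(K)$, each term on the right of
\eqref{load} is at most $1$. This bounds $C(P)$, and Lemma \ref{CT} bounds $T(P)$.
\end{proof}

\section{Products of Segments and Triangles}\label{segtri}

Let $D_m$ be the largest determinant of an $m\times m$ matrix with entries $0,1$,
with $D_0=1$. An $m$-face $K$ is a $0/1$ polytope in reduced coordinates, and a
symmetry of the cube moves any vertex to the origin, so $V(K)\le D_m$. The known
values (see \cite[Section 1]{Orr} and the references there) are
\begin{equation*}
\begin{split}
D_0,\dots,D_{15}={}&1,\ 1,\ 1,\ 2,\ 3,\ 5,\ 9,\ 32,\ 56,\ 144,\ 320,\\
&1458,\ 3645,\ 9477,\ 25515,\ 131072.
\end{split}
\end{equation*}
For almost all of Table \ref{bounds}, weights that depend only on codimension are
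enough.

\begin{corollary}\label{formula}
Let $d=s+2t\ge3$. Let $z_0,\dots,z_d\ge0$, with $z_j=0$ whenever $\Pi(s,t)$ has a face
of codimension $j$ that is a simplex. Suppose that
\begin{equation}\label{pascal}
\sum_j\binom rj z_j\le\frac{d!}{D_{d-r}}\qquad(0\le r\le d),
\end{equation}
and put $S=\sum_{j\ge1}2^jz_j/j!$. Then
\begin{equation}\label{closed}
C(\Pi(s,t))\ \ge\ 2^{-t}\Bigl(z_0+\Bigl(1+\frac td\Bigr)S\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
Give each face of codimension $j$ the weight $z_j/d!$. Then \eqref{pascal} implies
\eqref{star} for faces $K$ of codimension $r$. The total Euclidean volume, in reduced
coordinates, of the faces of codimension $j$ is the coefficient of $u^j$ in
$(1+2u)^s(\frac12+3u+3u^2)^t$. Since $1+6u+6u^2\ge(1+2u)^2+2u$ coefficientwise, this
polynomial is coefficientwise at least
\[
2^{-t}\bigl((1+2u)^d+2tu(1+2u)^{d-2}\bigr).
\]
For $1\le j\le d-1$, the coefficient of $u^j$ here is
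\[
2^{j-t}\binom dj\Bigl(1+\frac{t\,j(d-j)}{d(d-1)}\Bigr)
\ge2^{j-t}\binom dj\Bigl(1+\frac td\Bigr).
\]
For $j=0$ it is $2^{-t}$, and $z_d=0$. Multiply by $(d-j)!\,z_j/d!$, sum over $j$, and
apply Theorem \ref{main}.
\end{proof}

\begin{table}[ht]
\centering\scriptsize
\begin{tabular}{|r|l|r|}\hline
$d$&$z_0,\ z_1,\ z_2,\ \dots$&$S$\\\hline
3&3,\ 1&2\\
4&8,\ 4&8\\
5&20,\ 20&40\\
6&57.6,\ 86.4,\ 9.6&192\\
7&157.5,\ 370.8,\ 108.9&959.4\\
8&0,\ 1260,\ 1080&4680\\
9&1296,\ 0,\ 10044&20088\\
10&11340,\ 13860,\ 11996,\ 24492&84368\\
11&27377,\ 97363,\ 55097,\ 111869,\ 52513&489087.33\\
12&131413.3,\ 197120,\ 800844.4,\ 201093.5,\ 766481.5&2775041.13\\
13&657066.6,\ 1051306.7,\ 1511253.3,\ 7328346.7,\ 0,\ 3059693.7,\ 35597.5&15715331.47\\
14&3416746,\ 5782187,\ 441831,\ 37704266,\ 38323229,\ 0,\ 0,\ 10188756&88527972.05\\
15&0,\ 51251200,\ 22475000,\ 0,\ 557041200,\ 13470300,\ 0,\ 0,\ 78280000&522902295.87\\\hline
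\end{tabular}
\medskip
\caption{Weights satisfying \eqref{pascal}. The listed $z_j$ are exact and the
remaining ones are zero. The values of $S$ are rounded down.}\label{weights}
\end{table}

\begin{proof}[Proof of Theorem \ref{ss}(b)]
Entries with $s+t\le2$ follow from part (a). For the others we use Table
\ref{weights}, whose rows satisfy \eqref{pascal} by substitution. For instance, when
$d=8$ the left sides for $r=0,1,2,3,4,5,8$ are
\[
0,\ 1260,\ 3600,\ 7020,\ 11520,\ 17100,\ 40320,
\]
and the right sides are
\[
720,\ 1260,\ 4480,\ 8064,\ 13440,\ 20160,\ 40320.
\]
The cases $r=d-2,d-1$ always follow from $r=d$. For $d\ge4$ only faces of dimension at
least $3$ receive weight, and these are not simplices. The row $d=3$ is needed only
for the cube, whose facets are squares.

Set aside $(s,t)=(1,2)$, $(0,3)$, and $(15,0)$. For the remaining cubes,
$\lceil z_0+S\rceil=L(d,0)$. For $t\ge1$ we already have $2^tL(s,t)\le z_0+S$, except
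at the following thirteen entries. For these we list the right side of
\eqref{closed}, rounded up.
\begin{center}\small
\begin{tabular}{c|rrrrrrr}
$(s,t)$&$(2,1)$&$(3,1)$&$(4,1)$&$(2,2)$&$(1,3)$&$(2,3)$&$(0,4)$\\\hline
$L(s,t)$&9&33&136&68&163&612&423\\
\eqref{closed}&9&34&141&79&192&805&439
\end{tabular}

\medskip
\begin{tabular}{c|rrrrrr}
$(s,t)$&$(1,4)$&$(2,4)$&$(0,5)$&$(1,5)$&$(0,6)$&$(0,7)$\\\hline
$L(s,t)$&1523&6048&4240&16467&50179&732543\\
\eqref{closed}&1895&8091&4310&23087&67094&1064131
\end{tabular}
\end{center}

For $(1,2)$ and $(0,3)$ we apply Theorem \ref{main} directly, with Corollary
\ref{small}. When $V(K)=1$, condition \eqref{star} follows from the same condition at
a vertex of $K$. So we need only check vertices and faces with three nontrivial
factors.

\emph{The entry $(1,2)$.} Give weight $\frac13$ to $P$ and to the two facets
$\Pi(0,2)$, and weight $\frac1{12}$ to the six facets $\Pi(2,1)$. For $K$ a vertex, a
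$3$-cube, a facet $\Pi(2,1)$, or $P$, the left side of \eqref{star} is at most
\[
\tfrac13+\tfrac13+\tfrac4{12},\qquad 2\bigl(\tfrac13+\tfrac2{12}\bigr),\qquad
2\bigl(\tfrac13+\tfrac1{12}\bigr),\qquad 3\cdot\tfrac13,
\]
respectively. None exceeds $1$, so
$C\ge\frac{30}3+\frac{2\cdot6}3+\frac{6\cdot12}{12}=20$.

\emph{The entry $(0,3)$.} Give weight $\frac14$ to $P$, and weight $\frac1{12}$ to the
nine facets and to the nine faces $\Pi(0,2)$. For $K$ a vertex, a $3$-cube, a face
$\Pi(2,1)$, a facet, or $P$, the corresponding bounds are
\[
\tfrac14+\tfrac6{12}+\tfrac3{12},\qquad 2\bigl(\tfrac14+\tfrac3{12}\bigr),\qquad
2\bigl(\tfrac14+\tfrac2{12}\bigr),\qquad 3\bigl(\tfrac14+\tfrac1{12}\bigr),\qquad
4\cdot\tfrac14.
\]
None exceeds $1$, so $C\ge\frac{90}4+\frac{9\cdot30}{12}+\frac{9\cdot6}{12}=49.5$.

\emph{The entry $(15,0)$.} Here $z_0+S$ is slightly too small, and we treat corners
separately, as in \cite{BS}. Add $z_9=10^7$ to the last row of Table \ref{weights}.
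Then $S>522916000$, and \eqref{pascal} still holds for $r\le14$. For $r=15$ its left
side is less than $1.04\cdot15!$. So the terms on the right of \eqref{load} are at
most $1$, except for simplices with a vertex as core, whose terms are at most $1.04$.
If such a simplex is not a corner, it spans at most $14$ facets by Lemma
\ref{facets}. The first step of its chains then has at most $14$ choices instead of
$15$. Since $z_0=0$, its term is at most $\frac{14}{15}\cdot1.04<1$. There are only
$2^{15}$ corners, so $C>522916000-0.04\cdot2^{15}>L(15,0)$.

Lemma \ref{CT} transfers all these bounds to triangulations.
\end{proof}

\section{The Triangle Cross Square}\label{ten}

The simplotope $P=\Pi(2,1)$ has $\Vol(P)=12$ and $V(P)\le2$. Its facets are four
prisms with $\Vol=3$ and three cubes with $\Vol=6$.

\begin{proof}[Proof of Theorem \ref{ss}(c)]
Consider a cover with $n_1$ simplices of class $1$ and $n_2$ of class $2$. By Lemma
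\ref{facets}, a simplex spans at most two prisms and at most two cubes. The core of a
class $2$ simplex has three nontrivial factors, so it is $P$ or a cube. By Lemma
\ref{core}, such a simplex spans no prism and at most one cube. Applying Lemma
\ref{descent} to $P$, to the prisms, and to the cubes gives
\[
n_1+2n_2\ge12,\qquad 2n_1\ge12,\qquad 2n_1+2n_2\ge18.
\]
If $n_1+n_2\le9$, then $n_1=6$ and $n_2=3$, and all three inequalities are equalities.
Every class $1$ simplex then spans four facets, so it is a corner. Hence each prism is
covered by corners. But on the corner at $v$, the four coordinates that vanish at $v$
have sum at most $1$, whereas at the center of a prism their sum is at least
$\frac12+\frac23$. This contradiction shows that $C(P)\ge10$.

For the upper bound it is enough to find a triangulation on the vertices of $P$ with
two simplices of class $2$, since it has at most $12-2=10$ simplices. We use the two
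that occur in the triangulation of \cite{SS}. Write the vertices of $P$ as $pqX$, with
$p,q\in\{0,1\}$ and $X$ one of the vertices $X_0,X_1,X_2$ of the triangle. Join the
tetrahedron
\[
\rho=\{00X_0,\ 01X_1,\ 10X_1,\ 11X_2\}
\]
to $11X_0$ and to $00X_2$. Each resulting simplex is a pyramid over the regular
tetrahedron of a cube facet, so it has class $2$. The affine function with value
$p+q-h$ at $pqX_h$ vanishes on $\rho$ and is $2$ and $-2$ at the two new vertices.

Now use the placing construction \cite[Section 4.3]{DRS}: coning a new point over the
boundary facets visible from it extends a triangulation of a convex polytope to one
of the new convex hull. Start with the first simplex and place $00X_2$. This point
sees $\rho$, so the second simplex is created. Placing the other six vertices gives
the required triangulation.
\end{proof}

\section{Discussion}\label{discussion}

We finish by showing that nothing is lost by omitting the recurrence, even beyond the
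range of Table \ref{bounds}. Say that two faces have the same \emph{type} if their
nontrivial factors agree up to order. Written with normalized volumes, the linear
program of \cite{SS} minimizes $\sum_c n_c$ over real $n_c\ge0$ subject to
\[
\sum_c c\,\Phi(c,\tau)\,n_c\ \ge\sum_{F\text{ of type }\tau}\Vol(F)
\qquad\text{for every type }\tau.
\]
Here $\Phi(c,\tau)$ is an upper bound for the number of faces $F$ of type $\tau$ that a
simplex $\sigma$ of class $c$ can span with $\Vol(\sigma\cap F)=c$. The purpose of the
recurrence is to supply such bounds.

\begin{proposition}\label{dominates}
Let $P$ be a simplotope that is not a simplex. Whichever upper bounds $\Phi$ are used,
some choice of weights in Theorem \ref{main} gives at least the optimal value of this
program.
\end{proposition}

\begin{proof}
By duality, the optimal value is $\sum_Fy(F)\Vol(F)$ for some weights $y\ge0$ that
depend only on type and satisfy $c\sum_\tau\Phi(c,\tau)y(\tau)\le1$ for every $c$.
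Given a face $K$, take a simplex of class $V(K)$ in $K$, choose one of its vertices,
and add the neighbors of that vertex outside $K$. The result spans every face
$F\supseteq K$, with class $V(K)$ each time. Hence $y$ satisfies \eqref{star}.

It remains to remove the weight on faces that are simplices. Let $P$ have $N$
vertices, and write the contribution of these faces to $\sum_Fy(F)\Vol(F)$ as
$N\omega/2$. For $k\ge1$, a corner spans at least the fraction $(k+1)/N\ge2/N$ of the
faces $\Delta^k$, namely those through its vertex. It also spans $d+1\ge2$ of the $N$
vertices. So these faces use up at least $\omega$ of the constraint for $c=1$. Set
their weights to zero, and add a common amount to the weights of all squares, so that
the total added at each vertex is $\omega$. A square has four vertices and $\Vol=2$,
so $\sum_Fy(F)\Vol(F)$ is unchanged. Condition \eqref{star} still holds at vertices,
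and hence whenever $V(K)=1$. A face with $V(K)>1$ lies in no square and is unaffected.
\end{proof}

The formula \eqref{closed} often exceeds the entry of Table \ref{bounds}. For
$\Pi(1,7)$, for example, it gives $5991589$ in place of $3267672$. It uses only the
estimate $V(K)\le D_{\dim K}$, so better bounds on $V$ for faces with triangle factors
can be inserted directly into \eqref{star}. Since Theorem \ref{main} allows factors of
every dimension, the extension to other products of simplices, suggested at the end of
\cite{SS}, requires no new counting of exterior faces.

\end{document}
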